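\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{algo}{Algorithm}[section]
\newtheorem{assumption}{Assumption}

\title{Alternation accelerates gradient descent ascent for nonconvex-concave minimax problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient descent ascent (GDA) for $\min_x\max_y\Psi(x,y)$ is observed to work better when the players take turns. For nonconvex objectives, however, the known guarantees for the alternating and the simultaneous version have the same order. We show that alternation alone is an acceleration technique: it replaces the condition number $\kappa$ of the coupling between the players by $\sqrt\kappa$. Suppose that the smooth part of $\Psi$ is affine in $y$, as in worst-case loss minimization and convex-composite optimization. Then unmodified alternating proximal GDA finds an $\epsilon$-stationary point of the max function in $\cO(\epsilon^{-3})$ iterations, and in $\cO(\sqrt\kappa\,\epsilon^{-2})$ iterations under strong concavity. Both rates are optimal among zero-respecting first-order methods. Simultaneous GDA needs $\Omega(\epsilon^{-4})$ and $\Omega(\kappa\epsilon^{-2})$ iterations for every pair of constant step sizes. The upper bounds are cases of a single estimate for general smooth nonconvex-concave problems, which also covers stochastic gradients without minibatches.
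\end{abstract}

\section{Introduction}

The subject of this paper is the saddle point problem
\begin{equation}\label{eq:problem}
\min_{x\in\R^d}\max_{y\in\R^n}\ \big\{\Psi(x,y):=f(x)+\Phi(x,y)-h(y)\big\},
\end{equation}
where $\Phi$ is smooth, concave in $y$ and possibly nonconvex in $x$, and $f,h$ are convex regularizers. The most basic method for~\eqref{eq:problem} is gradient descent ascent (GDA). It sets $x^+=\prox_{\eta_xf}(x-\eta_x\nabla_x\Phi(x,y))$ and then uses one of the updates
\begin{align*}
\text{(simultaneous)}\qquad y^+&=\prox_{\eta_yh}\big(y+\eta_y\nabla_y\Phi(x,y)\big),\\
\text{(alternating)}\qquad y^+&=\prox_{\eta_yh}\big(y+\eta_y\nabla_y\Phi(x^+,y)\big).
\end{align*}
Bo\c{t} and B\"ohm~\cite{BB} proved global rates for the alternating version. These have the same order as the rates of Lin, Jin and Jordan~\cite{LJJ} for the simultaneous one. In the experiments of~\cite{BB} alternation is consistently better, and a theoretical explanation was left open. The optimal complexity of smooth nonconvex-concave problems has since been determined~\cite{PZL,WGY,ZXS}. It is far below the known bounds for GDA, and the methods that reach it need inner loops or momentum. This raises the following question.
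\begin{center}
\textbf{Does alternation provably speed up GDA on nonconvex problems,\\ and if so, by how much?}
\end{center}
We show that it does, and that on a large class of problems the gain is the largest possible.

\paragraph{Optimality}
We measure progress on the regularized max function $\psi(x):=\max_y\Psi(x,y)$. A point $x$ is called $\epsilon$-\emph{stationary} if $\|\nabla\psi_\lambda(x)\|\le\epsilon$, where $\psi_\lambda$ is the Moreau envelope of $\psi$. This is the criterion of~\cite{BB,LJJ,ZXS} for concave problems. We use it under strong concavity as well, as in~\cite{ZXS}. In that case~\cite{BB,LJJ} bound the stronger quantity $\dist(0,\partial\psi(x))$.

\paragraph{Contributions}
Let $L_{xx},L_{xy},L_{yy}$ be the block Lipschitz constants of $\nabla\Phi$ and let $\Delta$ be the initial gap. Let $\mu$ be the modulus of strong concavity. For merely concave problems, with $\dom h$ of diameter $D_h$, put $\mu=\epsilon^2/(L_{xx}D_h^2)$. Define the \emph{coupling condition number} $\kappa=L_{xy}^2/(L_{xx}\mu)$.
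\begin{enumerate}
\item Alternating GDA with constant step sizes visits an $\epsilon$-stationary point within
\[
\cO\Big(\Big(1+\sqrt\kappa+\frac{L_{yy}}{\mu}\Big)\Big(1+\frac{L_{xx}\Delta}{\epsilon^2}\Big)\Big)
\]
iterations (Theorem~\ref{thm:det}). The method is not modified by momentum, extrapolation, smoothing or averaging. Theorem~\ref{thm:stoch} treats stochastic gradients.
\item For every pair of constant step sizes, simultaneous GDA needs $\Omega(\kappa L_{xx}\Delta/\epsilon^2)$ iterations, even if $L_{yy}=0$ (Theorem~\ref{thm:sim}).
\item Every zero-respecting first-order method needs $\Omega(\sqrt\kappa L_{xx}\Delta/\epsilon^2)$ gradients, even if $L_{yy}=0$ (Theorem~\ref{thm:lower}). Thus alternating GDA is optimal whenever $L_{yy}\lesssim\mu\sqrt\kappa$.
\end{enumerate}
To our knowledge this is the first polynomial separation of the two versions of GDA for nonconvex problems. It also appears to be the first time that plain GDA is shown to attain the optimal deterministic rates. Table~\ref{tab} gives an overview.

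The step sizes behind these rates do not let $y_k$ track the best response to $x_k$. The iterates may oscillate rapidly, and simultaneous steps pump energy into this oscillation. The main difficulty is to show that alternating steps do not, in the presence of arbitrary proximal maps and a nonlinear coupling. Lemma~\ref{lem:diss} does so by comparing each iterate with all earlier \emph{and later} ones.

\begin{table}[t]
\centering\small
\caption{Gradient complexities, with $L_{xx}=L_{xy}=L$ and hence $\kappa=L/\mu$ under strong concavity. Stochastic entries show the leading term as $\epsilon\to0$.}\label{tab}
\begin{tabular}{lcccc}
\hline
&\multicolumn{2}{c}{\textbf{strongly concave}}&\multicolumn{2}{c}{\textbf{concave}}\\
&deterministic&stochastic&deterministic&stochastic\\\hline
GDA, either order~\cite{LJJ,BB}&$\kappa^2\epsilon^{-2}$&$\kappa^3\epsilon^{-4}$&$\epsilon^{-6}$&$\epsilon^{-8}$\\
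best known methods~\cite{ZXS,SAPD}&$\sqrt\kappa\,\epsilon^{-2}$&$\kappa\epsilon^{-4}$&$\epsilon^{-3}$&$\epsilon^{-6}$\\\hline
\emph{this paper}&&&&\\
alternating GDA, $L_{yy}=L$&$\kappa\epsilon^{-2}$&$\kappa\epsilon^{-4}$&$\epsilon^{-4}$&$\epsilon^{-6}$\\
alternating GDA, $L_{yy}=0$&$\sqrt\kappa\,\epsilon^{-2}$&$\kappa\epsilon^{-4}$&$\epsilon^{-3}$&$\epsilon^{-6}$\\
simultaneous GDA, $L_{yy}=0$&$\Omega(\kappa\epsilon^{-2})$&--&$\Omega(\epsilon^{-4})$&--\\
zero-respecting, $L_{yy}=0$&$\Omega(\sqrt\kappa\,\epsilon^{-2})$&--&$\Omega(\epsilon^{-3})$&--\\\hline
\end{tabular}
\end{table}

\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes the assumptions and the algorithm. Section~\ref{sec:upper} proves the upper bounds, treating the concave and the strongly concave case together. Section~\ref{sec:lower} contains the two lower bounds.

\subsection{Related literature}

\paragraph{Convex-concave}
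For unconstrained bilinear games, alternating GDA conserves a modified energy~\cite{BGP}. For strongly convex-strongly concave problems it beats simultaneous GDA locally~\cite{ZWLG} and globally~\cite{LCY}. Constraints are a serious obstacle: an ergodic $\cO(1/K)$ rate in all matrix games was obtained only recently, by Nan, Iyengar, Kroer and Das Gupta~\cite{NIKD}. These works are the closest to ours in spirit, and all of them assume convexity in $x$.

\paragraph{Nonconvex-concave with inner loops}
The rate $\epsilon^{-3}$ was reached, up to logarithms, in~\cite{DP} for convex-composite problems and in~\cite{TJNO,LJJ2} in general. The stochastic rates $\epsilon^{-6}$ and $\kappa\epsilon^{-4}$ are attained in~\cite{SAPD}. Lower bounds of order $\epsilon^{-3}$ and, with noise, $\epsilon^{-6}$ for general smooth couplings appear in~\cite{PZL,WGY,ZXS}.

\paragraph{Nonconvex-concave with single loop}
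Smoothed GDA~\cite{ZXSL} adds a moving proximal center and needs $\epsilon^{-4}$ iterations~\cite{LNPZ}. Zhang, Xu and So~\cite{ZXS} reach the optimal rates by combining such a center with extragradient steps, dual momentum and dual regularization. For couplings affine in $y$, a regularized alternating method has complexity $\epsilon^{-3}$ for game stationarity, which is a weaker notion~\cite{PSX}. The tightness results for the $\epsilon^{-6}$ rate of GDA~\cite{MDLM,LNPZ} concern the step sizes prescribed by the earlier analyses. Our primal step size is much larger.

\paragraph{Others}
If concavity is weakened to a Polyak--\L{}ojasiewicz inequality, both versions of GDA have the same complexity in terms of a single smoothness constant~\cite{Ha}. Combining convexity inequalities across past and future times is the idea behind the multipliers of O'Shea, Zames and Falb~\cite{ZF}. Related tools were brought to optimization in~\cite{LRP} and to alternating GDA in~\cite{ZWLG}. Our potential function is a variant of the Moreau envelope argument of~\cite{DD}.

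\subsection{Applications with $L_{yy}=0$}

Take $\Phi(x,y)=\phi(x)+\ip{c(x)}{y}$, where $\phi$ is smooth, $c$ is smooth and Lipschitz, and $\dom h$ is bounded. Then $\psi=f+\phi+h^*\circ c$ is the general convex-composite objective of~\cite{DP}. If $h$ is the indicator of the simplex, we minimize the largest of several nonconvex losses, which is the fair learning model discussed in~\cite{BB}. Other choices of $h$ give average top-$k$ losses, distributionally robust reweighting of a finite sample, and exact penalties for nonlinear constraints.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions}

\begin{assumption}\label{ass:smooth}
The functions $f,h$ are proper, convex and lower semicontinuous, and $\psi^*:=\inf\psi>-\infty$. The function $\Phi:\R^d\times\R^n\to\R$ is differentiable and concave in $y$. There are $L_{xx}>0$ and $L_{xy},L_{yy}\ge0$ such that, for all $x,x'\in\R^d$,
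\begin{align*}
\|\nabla_x\Phi(x,y)-\nabla_x\Phi(x',y')\|&\le L_{xx}\|x-x'\|+L_{xy}\|y-y'\|&&\forall y,y'\in\dom h,\\
\|\nabla_y\Phi(x,y)-\nabla_y\Phi(x',y')\|&\le L_{xy}\|x-x'\|+L_{yy}\|y-y'\|&&\forall y,y'\in\R^n.
\end{align*}
\end{assumption}

\begin{assumption}\label{ass:cases}
One of the following holds.
\begin{itemize}
\item[(C)] The diameter of $\dom h$ is at most $D_h$. We put $\mu:=\epsilon^2/(L_{xx}D_h^2)$ and $\Delta:=\psi(x_0)-\psi^*$.
\item[(S)] Either $-h$, or $\Phi(x,\cdot)$ for every $x$, is $\mu$-strongly concave. We put $\Delta:=\psi(x_0)-\psi^*+\mu\|y_0-y^*\|^2$, where $y^*$ maximizes $\Psi(x_0,\cdot)$.
\end{itemize}
\end{assumption}

The function $\psi$ is $L_{xx}$-weakly convex. Throughout, $\lambda:=1/(2L_{xx})$ and
\[
\psi_\lambda(x):=\min_{x'}\big\{\psi(x')+L_{xx}\|x'-x\|^2\big\}.
\]
If $\bar x$ is the minimizer, then $\nabla\psi_\lambda(x)=2L_{xx}(x-\bar x)\in\partial\psi(\bar x)$, see~\cite[Lemma 2.2]{DD}. The function $\Psi(x',y')+L_{xx}\|x'-x\|^2$ is convex-concave and coercive in each variable, so it has a saddle point $(\bar x,\bar y)$.

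\subsection{About the stochastic setting}

\begin{assumption}\label{ass:noise}
Conditionally on the past, each call of $G_x$ or $G_y$ returns an unbiased estimate of $\nabla_x\Phi$ or $\nabla_y\Phi$, with variance at most $\sigma_x^2$ or $\sigma_y^2$, respectively.
\end{assumption}

Exact gradients correspond to $\sigma_x=\sigma_y=0$.

\subsection{The algorithm}

We study the method of~\cite{BB} without any change.

\begin{algo}[alternating proximal GDA]\label{alg}
Given $(x_0,y_0)\in\dom f\times\dom h$ and $\eta_x,\eta_y>0$, iterate
\[
(\forall k\ge1)\quad\left\lfloor\begin{array}{l}
x_k=\prox_{\eta_xf}\big(x_{k-1}-\eta_xG_x(x_{k-1},y_{k-1})\big)\\
y_k=\prox_{\eta_yh}\big(y_{k-1}+\eta_yG_y(x_k,y_{k-1})\big).
\end{array}\right.
\]
\end{algo}

\subsection{Notation}

We write $z=(x,y)$, $z_k=(x_k,y_k)$ and $s_k=(s_k^x,s_k^y)=z_k-z_{k-1}$. The letter $C$ denotes universal constants, and $a\lesssim b$ means $a\le Cb$. Constants that depend on a parameter carry it as a subscript. Recall that $\kappa=L_{xy}^2/(L_{xx}\mu)$.

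\section{Nonconvex-(strongly) concave objective}\label{sec:upper}

\subsection{Deterministic and stochastic setting}

There are universal constants $c,A>0$ for which the following two theorems hold.

\begin{theorem}\label{thm:det}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:cases} hold, let the gradients be exact, and let $\epsilon>0$. Run Algorithm~\ref{alg} with
\[
\eta_x=\frac{c}{L_{xx}Q},\qquad\eta_y=\frac{cA}{\mu Q},\qquad\text{where}\quad Q=1+\sqrt\kappa+\frac{L_{yy}}\mu .
\]
Then $\frac1K\sum_{k=1}^K\|\nabla\psi_\lambda(x_k)\|^2\le\epsilon^2$ for all $K\ge CQ(1+L_{xx}\Delta/\epsilon^2)$.
\end{theorem}

In case (C) and for $\epsilon^2\le L_{xx}\Delta$, the number of iterations is therefore
\[
\cO\Big(\frac{L_{xx}\Delta}{\epsilon^2}+\frac{L_{xx}L_{xy}D_h\Delta}{\epsilon^3}+\frac{L_{xx}^2L_{yy}D_h^2\Delta}{\epsilon^4}\Big).
\]

\begin{theorem}\label{thm:stoch}
Let Assumptions~\ref{ass:smooth}--\ref{ass:noise} hold. Then Theorem~\ref{thm:det} remains true, with $\E\|\nabla\psi_\lambda(x_k)\|^2$ in place of $\|\nabla\psi_\lambda(x_k)\|^2$, for
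\[
Q=Q_1+\sqrt\kappa\log^2(eQ_1),\qquad Q_1=1+\sqrt\kappa+\frac{L_{yy}}\mu+\frac{\sigma_x^2}{\epsilon^2}+\frac{L_{xx}\sigma_y^2}{\mu\epsilon^2}.
\]
\end{theorem}

A rescaling of the variables will reduce both theorems to the case of unit step sizes.

\begin{proposition}\label{prop}
There are universal constants $c_0>0$ and $C_0\ge6$ with the following property. Let Assumptions~\ref{ass:smooth}--\ref{ass:noise} hold, let $\eta_x=\eta_y=1$, and write
\[
\alpha=L_{yy},\quad\beta=L_{xx},\quad\gamma=L_{xy},\quad\nu^2=\sigma_x^2+\sigma_y^2,\quad
\varrho=\begin{cases}\beta D_h^2&\text{in case (C),}\\0&\text{in case (S).}\end{cases}
\]
Suppose that $\alpha,\beta,\gamma\le c_0$, that $\mu\ge C_0\beta$ in case (S), and that $\gamma\log^2(1/\beta)\le c_0$ if $\nu>0$. Then, for all $K\ge1$,
\[
\sum_{k=1}^K\E\|\nabla\psi_\lambda(x_k)\|^2\lesssim I:=\Delta+\varrho+\beta K(\varrho+\nu^2).
\]
\end{proposition}

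Until the proposition is proved we work under its hypotheses. We will decrease $c_0$ and increase $C_0$ finitely many times, and the implied constants never depend on this.

\subsection{A single step}

Put $g_k=\nabla_y\Phi(x_k,y_{k-1})$. The optimality conditions of the proximal maps read
\begin{equation}\label{eq:uv}
u_k:=-s_k^x-\nabla_x\Phi(z_{k-1})+\omega_k^x\in\partial f(x_k),\qquad v_k:=-s_k^y+g_k+\omega_k^y\in\partial h(y_k).
\end{equation}
Here the noise $\omega_k=(\omega_k^x,\omega_k^y)$ has mean zero given the first $k-1$ iterations, and $\E\|\omega_k\|^2\le\nu^2$. By Assumption~\ref{ass:smooth},
\begin{equation}\label{eq:res}
\|u_k+\nabla_x\Phi(z_k)\|+\|v_k-\nabla_y\Phi(z_k)\|\lesssim\|s_k\|+\|\omega_k\|.
\end{equation}

Let $\cM$ denote one iteration with exact gradients, and let $\iota:=3(\beta+\gamma)$. The proximal maps and $y\mapsto y+\nabla_y\Phi(x,y)$ are nonexpansive. Hence, on $\R^d\times\dom h$,
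\begin{equation}\label{eq:lip}
\|\cM z-\cM z'\|\le(1+\iota)\|z-z'\|,\qquad\|z_k-\cM z_{k-1}\|\le2\|\omega_k\|.
\end{equation}
In particular $z_k,u_k,v_k$ are square integrable. By the subgradient inequalities and the smoothness of $\Phi$, all function values below are then integrable.

We introduce the linearization errors
\begin{align*}
F_k(x)&=f(x)-f(x_k)-\ip{u_k}{x-x_k},\\
H_k(y)&=h(y)-h(y_k)-\ip{v_k}{y-y_k},\\
B_k(y)&=\Phi(x_k,y_{k-1})+\ip{g_k}{y-y_{k-1}}-\Phi(x_k,y),\\
N_k(x)&=\Phi(x,y_{k-1})-\Phi(z_{k-1})-\ip{\nabla_x\Phi(z_{k-1})}{x-x_{k-1}}.
\end{align*}
The first three are nonnegative, $B_k$ is convex and $\alpha$-smooth, and $|N_k(x)|\le\frac\beta2\|x-x_{k-1}\|^2$. Substituting~\eqref{eq:uv} gives, for $x\in\dom f$ and $y\in\dom h$, the identities
\begin{align}
\Psi(x,y_{k-1})-\Psi(x_k,y_{k-1})+\ip{s_k^x-\omega_k^x}{x-x_k}&=F_k(x)+N_k(x)-N_k(x_k),\label{eq:X}\\
\Psi(x_k,y_k)-\Psi(x_k,y)+\ip{s_k^y-\omega_k^y}{y-y_k}&=H_k(y)+B_k(y)-B_k(y_k).\label{eq:Y}
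\end{align}
We call $\zeta_k:=F_k(x_{k-1})+H_k(y_{k-1})+B_k(y_k)\ge0$ the \emph{dissipation} of step $k$. For a horizon $K$ we set
\[
Z=\sum_{k=2}^K\E\zeta_k,\quad S=\sum_{k=2}^K\E\|s_k\|^2,\quad T=\max_{1\le k\le K}\E\|s_k\|^2,\quad W=\E[\Psi(z_K)-\Psi(z_1)].
\]

\subsection{The total dissipation}

Estimating each $\zeta_k$ separately gives at best $Z\lesssim S+T+K\nu^2$. The next lemma gains a factor $\beta$ on $S$, and this gain is the source of the acceleration.

\begin{lemma}\label{lem:diss}
For all $K\ge1$ we have $Z\lesssim R:=\beta S+T+K\nu^2$.
\end{lemma}

The proof uses a fixed high-pass filter.

\begin{lemma}\label{lem:filter}
There are $\varsigma>0$ and an even real sequence $(p_j)_{j\in\Z}$, with $\sum_jp_j=0$ and $|p_j|\lesssim e^{-\varsigma\sqrt{|j|}}$, that have the following properties.
\begin{itemize}
\item[(i)] The convolution $q=p*p$ satisfies $q_j-q_{j+1}=\mathbf 1_{j=0}-\mathbf 1_{j=-1}+r_j$ with $\sum_j|r_j|\le\frac12$.
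\item[(ii)] Write $(P\xi)_k=\sum_ap_a\xi_{k+a}$. If the vector sequence $\xi$ has only finitely many nonzero increments $\xi'_k=\xi_k-\xi_{k-1}$, then $\sum_k\|(P\xi)_k\|^2\lesssim\sum_k\|(P\xi')_k\|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\chi$ be the convolution of $\mathbf 1_{[-2,2]}$ with the law of $\sum_{i\ge1}U_i/(2i^2)$, where the $U_i$ are independent and uniform on $[-1,1]$. Then $\chi$ is even, equals $1$ on $[-1,1]$ and vanishes outside $[-3,3]$. Its Fourier transform at $t$ is bounded by
\[
C\prod_i\min\{1,2i^2/|t|\}\lesssim e^{-\sqrt{|t|}/3}.
\]
In particular $\chi$ is smooth. For $\theta_0\in(0,1]$ let $p_j$ be the Fourier coefficients of $1-\chi(\theta/\theta_0)$ on $[-\pi,\pi]$. They are real and even, sum to zero, and decay as claimed.

We have $q_j=\mathbf 1_{j=0}-\theta_0\varphi(\theta_0j)$, where the Schwartz function $\varphi$ is the inverse Fourier transform of $2\chi-\chi^2$. Thus $\sum_j|r_j|\le\theta_0\|\varphi'\|_{L^1}$, and we fix $\theta_0$ so that (i) holds.

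In (ii), the sequence $P\xi$ is square summable and its increments are $P\xi'$. Its Fourier transform therefore vanishes on $[-\theta_0,\theta_0]$. Elsewhere on $[-\pi,\pi]$ we have $|1-e^{i\theta}|\ge2\sin(\theta_0/2)$, so Parseval's identity gives the claim.
\end{proof}

Put $w_j=(1+j^2)e^{\varsigma\sqrt{|j|}/2}$. Since $w_{i+j}\le2w_iw_j$, we have
\begin{equation}\label{eq:weights}
\sum_jw_j\big(|p_j|+|q_j|+|r_j|\big)\lesssim1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:diss}]
\emph{Step 1: extension to $\Z$.}
Within this proof, redefine $(z_k,u_k,v_k)$ to be $(z_1,u_1,v_1)$ for $k\le1$ and $(z_K,u_K,v_K)$ for $k\ge K$. Define $s_k,g_k,F_k,H_k,B_k,N_k$ from the extended sequence. For $k\notin[2,K]$ we have $s_k=0$, and we define $\omega_k$ so that~\eqref{eq:uv} holds. By~\eqref{eq:res}, $\E\|\omega_k\|^2\lesssim T+\nu^2$ for these $k$. Now~\eqref{eq:X} and~\eqref{eq:Y} hold for all $k\in\Z$.

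For a lag $j\in\Z$ define the following sums over $k\in\Z$, each of which has finitely many nonzero terms:
\begin{align*}
Z_j&=\sum_k\E\big[F_k(x_{k+j})+H_k(y_{k+j})+B_k(y_{k+j})\big],& b_j&=\sum_k\E B_k(y_{k+j}),\\
E_j&=\sum_k\E\big[\ip{\omega_k}{z_{k+j}-z_k}+N_k(x_{k+j})-N_k(x_k)\big],&\Gamma_j&=\sum_k\E\ip{s_k}{s_{k+j}},\\
a_j&=\sum_k\E\big[\Psi(x_k,y_{k+j})-\Psi(x_k,y_{k+j-1})\big].
\end{align*}
Note that $0\le b_j\le Z_j$, $b_0=Z_0$, $b_{-1}=0$ and $Z=Z_0+Z_{-1}$.

We claim that
\begin{equation}\label{eq:E}
|E_j|\lesssim w_jR.
\end{equation}
The terms with $N_k$ contribute at most $C(1+j^2)\beta S$. At most $2|j|$ indices $k\notin[2,K]$ have $z_{k+j}\ne z_k$, and their noise terms contribute at most $Cj^2(T+\nu^2)$.

It remains to bound $n_j=\sum_{k=2}^K\E\ip{\omega_k}{z_{k+j}-z_k}$, which vanishes if $\nu=0$. For $2\le k\le i\le K$, \eqref{eq:lip} gives
\[
\|z_i-\cM^{i-k+1}z_{k-1}\|\le2\sum_{l=k}^i(1+\iota)^{i-l}\|\omega_l\|.
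\]
Moreover, $\omega_k$ is uncorrelated with functions of $z_1,\dots,z_{k-1}$. Hence $|n_j|\lesssim(1+|j|)(1+\iota)^{|j|}K\nu^2$, which suffices for $|j|\le1/\iota$. For $|j|>1/\iota$ the Cauchy--Schwarz inequality gives
\[
|n_j|\le|j|\sqrt{K\nu^2S}\le|j|\beta^{-1/2}R.
\]
For small $c_0$ we have $\iota\log^2(1/\beta)\le\varsigma^2$, so that $\beta^{-1/2}\le e^{\varsigma\sqrt{|j|}/2}$ for these $j$. This proves~\eqref{eq:E}.

\emph{Step 2: a conservation law.}
Add~\eqref{eq:X} at $x=x_{k+j}$ to~\eqref{eq:Y} at $y=y_{k+j}$, sum over $k$ and take expectations. Subtracting the same relation for the lag $j-1$ gives
\[
(Z_j+E_j)-(Z_{j-1}+E_{j-1})=\sum_k\E\big[\Psi(x_{k+j},y_{k-1})-\Psi(x_{k+j-1},y_{k-1})\big]-a_j+\Gamma_j.
\]
After a shift of the index, the sum on the right plus $a_{-j}$ is the telescoping sum
\[
\sum_k\E[\Psi(x_k,y_{k-j})-\Psi(x_{k-1},y_{k-1-j})]=W.
\]
Therefore
\begin{equation}\label{eq:even}
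(Z_j+E_j)-(Z_{j-1}+E_{j-1})=W+\Gamma_j-a_j-a_{-j}.
\end{equation}
The right-hand side is even in $j$. This symmetry is exactly what alternation provides. It implies that $Z_j+E_j+Z_{-1-j}+E_{-1-j}$ does not depend on $j$. Comparing with $j=0$, and using $Z_{-1-j}\ge0$ and~\eqref{eq:E}, we obtain
\begin{equation}\label{eq:lags}
0\le b_j\le Z_j\le Z+Cw_jR\qquad\forall j\in\Z.
\end{equation}

\emph{Step 3: filtering.}
Let
\begin{align*}
\mathcal H&:=\sum_jq_j\Gamma_j=\sum_k\E\|(Ps)_k\|^2,\\
\Pi&:=\sum_jq_j\sum_k\E\ip{g_k}{s^y_{k+j}}=\sum_k\E\ip{(Pg)_k}{(Ps^y)_k}.
\end{align*}
Multiply~\eqref{eq:even} by $q_j$ and sum by parts. Since $q$ is even and sums to zero, Lemma~\ref{lem:filter}(i), \eqref{eq:weights} and~\eqref{eq:E} give
\[
Z_0-Z_{-1}+\sum_jr_jZ_j=\mathcal H-2\sum_jq_ja_j+\cO(R).
\]
The function $\Phi(x_k,\cdot)+B_k$ is affine with slope $g_k$. Hence
\[
a_j+b_j-b_{j-1}=\sum_k\E\ip{g_k}{s^y_{k+j}}-\E[h(y_K)-h(y_1)],
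\]
and the same summation by parts shows $\sum_jq_ja_j=\Pi-Z_0-\sum_jr_jb_j$. Together these yield
\[
Z+\mathcal H=2\Pi+\sum_jr_j(Z_j-2b_j)+\cO(R).
\]
Since $|Z_j-2b_j|\le Z_j$ and $\sum_j|r_j|\le\frac12$, it follows from~\eqref{eq:lags} that
\begin{equation}\label{eq:filtered}
\tfrac12Z+\mathcal H\le2\Pi+CR.
\end{equation}

\emph{Step 4: the coupling term.}
Put $p'_l=p_l-p_{l+1}$ and $m=\frac12\sum_l|p'_l|$. Splitting $p'$ into its positive and negative parts gives
\[
(Ps^y)_k=\sum_lp'_ly_{k+l}=m(y_k^+-y_k^-),\qquad y_k^\pm:=\frac1m\sum_l(p'_l)^\pm y_{k+l}.
\]
The points $y_k^\pm$ are convex combinations of $y_1,\dots,y_K$, so they lie in $\dom h$. With $\phi_k=\Phi(\cdot,y_k^+)-\Phi(\cdot,y_k^-)$, the definition of $B_i$ gives
\[
\ip{(Pg)_k}{y_k^+-y_k^-}=\sum_ap_a\phi_k(x_{k+a})+\sum_ap_a\big[B_{k+a}(y_k^+)-B_{k+a}(y_k^-)\big].
\]
The function $\phi_k$ is $2\beta$-smooth and $\|\nabla\phi_k\|\le\gamma\|y_k^+-y_k^-\|$. Expanding it at $x_k$ and using $\sum_ap_a=0$, we bound the first sum by
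\[
\gamma\|y_k^+-y_k^-\|\,\|(Px)_k\|+\beta\sum_a|p_a|\,\|x_{k+a}-x_k\|^2.
\]
Since $B_i$ is nonnegative and $\alpha$-smooth, $\|\nabla B_i\|^2\le2\alpha B_i$. Therefore
\[
|B_i(y_k^+)-B_i(y_k^-)|\le\sqrt\alpha\,\big(B_i(y_k^-)+\|y_k^+-y_k^-\|^2\big),
\]
and by convexity $B_i(y_k^-)\le m^{-1}\sum_l|p'_l|B_i(y_{k+l})$. Now sum over $k$, take expectations, and apply Lemma~\ref{lem:filter}(ii) to $(x_k)$. With~\eqref{eq:weights} and~\eqref{eq:lags} we find
\[
\Pi\lesssim(\gamma+\sqrt\alpha)\mathcal H+\beta S+\sqrt\alpha\sum_{a,l}|p_a||p'_l|\,b_{l-a}\lesssim(\gamma+\sqrt\alpha)(\mathcal H+Z)+R.
\]
For small $c_0$ the terms with $\mathcal H$ and $Z$ are absorbed by the left-hand side of~\eqref{eq:filtered}.
\end{proof}

\subsection{Properties of a saddle envelope}

The iterate $y_k$ need not be close to a best response, so our potential depends on both variables. Let $\tau(y)=3\beta(D_h^2-\|y-y_0\|^2)$ in case (C) and $\tau=0$ in case (S). On $\dom h$ we have $0\le\tau\le3\varrho$ and $\|\nabla\tau\|^2\le36\beta\varrho$. In both cases $\Psi(x,\cdot)+\tau$ is $6\beta$-strongly concave. The function $\tau$ occurs only in the analysis.

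For $z\in\R^d\times\dom h$ define
\[
\cL_z(z')=\Psi(z')+\tau(y')+\beta\|z'-z\|^2 .
\]
This function is $\beta$-strongly convex in $x'$ and $4\beta$-strongly concave in $y'$. Let $\hat z=(\hat x,\hat y)$ be its saddle point, and set $V(z)=\cL_z(\hat z)-\psi^*$. We write $\cL_k,\hat z_k,V_k$ when $z=z_k$. The saddle point is characterized by
\begin{equation}\label{eq:hat}
-\nabla_x\Phi(\hat z)-2\beta(\hat x-x)\in\partial f(\hat x),\qquad\nabla_y\Phi(\hat z)+\nabla\tau(\hat y)+2\beta(\hat y-y)\in\partial h(\hat y).
\end{equation}

\begin{lemma}\label{lem:env}
The map $z\mapsto\hat z$ is $2$-Lipschitz, and
\begin{itemize}
\item[(i)] $\frac23\beta\|z-\hat z\|^2\le V(z)\lesssim\Delta+\varrho+\beta\|z-z_0\|^2$;
\item[(ii)] $\|\nabla\psi_\lambda(x)\|^2\lesssim\beta^2\|z-\hat z\|^2+\beta\varrho$;
\item[(iii)] $|\Psi(z_k)-\psi^*|\lesssim V_k+\varrho+(\|s_k\|+\|\omega_k\|)\|z_k-\hat z_k\|$ for $k\ge1$.
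\end{itemize}
\end{lemma}
\begin{proof}
The saddle operator of $\cL_z$ is $\beta$-strongly monotone and depends $2\beta$-Lipschitz continuously on $z$. This gives the first claim.

(i) If $\tilde y$ maximizes $\Psi(\hat x,\cdot)$, then
\begin{align*}
V(z)&\ge\cL_z(\hat x,\tilde y)-\psi^*+2\beta\|\tilde y-\hat y\|^2\\
&\ge\beta\|\hat x-x\|^2+\beta\|\tilde y-y\|^2+2\beta\|\tilde y-\hat y\|^2\ge\tfrac23\beta\|z-\hat z\|^2.
\end{align*}
For the upper bound use $V(z)\le\cL_z(x_0,\hat y)-\psi^*$. In case (C) this is at most $\Delta+4\varrho+\beta\|x-x_0\|^2$. In case (S) we have $\Psi(x_0,\hat y)\le\psi(x_0)-3\beta\|\hat y-y^*\|^2$ and
\[
\beta\|\hat y-y\|^2\le2\beta\|\hat y-y^*\|^2+4\beta\|y-y_0\|^2+\mu\|y_0-y^*\|^2.
\]

(ii) Let $(\bar x,\bar y)$ be as in Section~\ref{sec:prelim}. By~\eqref{eq:hat} and the monotonicity of the saddle operator of $\Psi(x',y')+\beta\|x'-x\|^2$,
\[
\beta\|\hat x-\bar x\|^2+\mu_0\|\hat y-\bar y\|^2\le\ip{\nabla\tau(\hat y)+2\beta(\hat y-y)}{\hat y-\bar y},
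\]
where $\mu_0=0$ in case (C) and $\mu_0=\mu$ in case (S). In case (C) the right-hand side is at most $8\varrho$. In case (S) Young's inequality gives $\|\hat x-\bar x\|\le\|\hat y-y\|$. Now use $\nabla\psi_\lambda(x)=2\beta(x-\bar x)$.

(iii) Let $\xi=(\|s_k\|+\|\omega_k\|)\|z_k-\hat z_k\|$. By~\eqref{eq:res}, the convexity of $\cL_k(\cdot,y_k)$ and the concavity of $\Psi(x_k,\cdot)$,
\begin{align*}
\Psi(z_k)&\le\cL_k(z_k)\le\cL_k(\hat x_k,y_k)+C\xi\le\psi^*+V_k+C\xi,\\
\Psi(z_k)&\ge\Psi(x_k,\hat y_k)-C\xi\ge\psi^*+V_k-3\varrho-\beta\|y_k-\hat y_k\|^2-C\xi.
\end{align*}
The claim follows from (i).
\end{proof}

With Lemma~\ref{lem:diss} available we can establish descent of the potential.

\begin{lemma}\label{lem:descent}
For all $K\ge1$,
\[
\E V_K+\beta^2\sum_{k=1}^K\E\|z_k-\hat z_k\|^2\lesssim\E V_1+\beta\big(|W|+T+K(\varrho+\nu^2)\big).
\]
\end{lemma}
\begin{proof}
Write $\Psi_k=\Psi(z_k)$. Identity~\eqref{eq:Y} at $y_{k-1}$ and identity~\eqref{eq:X} at $x_{k-1}$ read
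\begin{align}
\Psi_k-\Psi(x_k,y_{k-1})&=\ip{s_k^y-\omega_k^y}{s_k^y}+H_k(y_{k-1})-B_k(y_k),\label{eq:y0}\\
\Psi_{k-1}-\Psi(x_k,y_{k-1})&=\ip{s_k^x-\omega_k^x}{s_k^x}+F_k(x_{k-1})-N_k(x_k).\label{eq:x0}
\end{align}
Subtract them, sum over $k$ and use Young's inequality on the noise terms. With $S^y=\sum_{k=2}^K\E\|s_k^y\|^2$ this gives
\[
S\lesssim S^y+|W|+Z+K\nu^2.
\]
In case (C) we have $\beta S^y\le K\varrho$. In case (S) we have $\zeta_k\ge\frac\mu2\|s_k^y\|^2$, so $\beta S^y\le2Z/C_0$. Hence Lemma~\ref{lem:diss} gives
\[
Z+\beta S\lesssim(\beta+1/C_0)Z+|W|+T+K(\varrho+\nu^2).
\]
For small $c_0$ and large $C_0$ we conclude that
\begin{equation}\label{eq:ZS}
Z+\beta S\lesssim|W|+T+K(\varrho+\nu^2).
\end{equation}

Next add~\eqref{eq:X} and~\eqref{eq:Y}, and drop $F_k(x)+H_k(y)+B_k(y)\ge0$. Replace $\Psi_k-\Psi(x_k,y_{k-1})$ by the mean of the two expressions that~\eqref{eq:y0} and~\eqref{eq:x0} give for it. For every $z\in\dom f\times\dom h$ this yields
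\begin{multline}\label{eq:gap}
\Psi(x_k,y)-\Psi(x,y_{k-1})\le\Big\langle s_k-\omega_k,\,z-\frac{z_k+z_{k-1}}2\Big\rangle\\
+\frac{\Psi_k-\Psi_{k-1}+\zeta_k}2+\frac\beta2\|x-x_{k-1}\|^2+\beta\|s_k\|^2.
\end{multline}
We choose the mixed point $z=(\hat x_{k-1},\hat y_k)$. The saddle point inequalities for $\cL_{k-1}$ and $\cL_k$ give
\begin{align*}
\Big\langle s_k,z-\frac{z_k+z_{k-1}}2\Big\rangle&=\frac{\cL_{k-1}(z)-\cL_k(z)}{2\beta}\le\frac{V_{k-1}-V_k}{2\beta},\\
\Psi(x_k,\hat y_k)&\ge\psi^*+V_k-\beta\|y_k-\hat y_k\|^2-3\varrho,\\
\Psi(\hat x_{k-1},y_{k-1})&\le\psi^*+V_{k-1}-\beta\|x_{k-1}-\hat x_{k-1}\|^2-2\beta\|y_{k-1}-\hat y_{k-1}\|^2.
\end{align*}
For fixed $z_{k-1}$, the vector $z-\frac12(z_k+z_{k-1})$ is a $3$-Lipschitz function of $z_k$. If $z_k$ is replaced by $\cM z_{k-1}$, it becomes uncorrelated with $\omega_k$. By~\eqref{eq:lip}, the noise term in~\eqref{eq:gap} thus has expectation at most $6\nu^2$.

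Summing~\eqref{eq:gap} over $k=2,\dots,K$ and multiplying by $\beta$, we obtain
\begin{multline*}
\big(\tfrac12+\beta\big)\E[V_K-V_1]+\frac{\beta^2}2\sum_{k=1}^K\E\|z_k-\hat z_k\|^2-\frac{3\beta^2}2\E\|z_K-\hat z_K\|^2\\
\le C\beta\big(|W|+Z+\beta S+K(\varrho+\nu^2)\big).
\end{multline*}
By Lemma~\ref{lem:env}(i), the last term on the left is at least $-\frac94\beta\,\E V_K$. Inserting~\eqref{eq:ZS} completes the proof.
\end{proof}

The boundary terms $T$ and $W$ remain. To control them we show that a single step is short compared with the distance to $\hat z$.

\begin{lemma}\label{lem:short}
For integers $k\ge0$ and $1\le j\le J$,
\[
\beta\,\E\|s_{k+j}\|^2\le\Big(\frac Cj+C_J\iota^2\Big)\E V_k+C_J\beta(\varrho+\nu^2).
\]
\end{lemma}
\begin{proof}
Write $\hat z=\hat z_k$ and $\rho=\|z_k-\hat z\|$, and consider the decoupled map
\[
\cM_0(x,y)=\begin{pmatrix}\prox_f\big(x-\nabla_x\Phi(\hat z)-2\beta(\hat x-x_k)\big)\\
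\prox_h\big(y+\nabla_y\Phi(\hat x,y)+\nabla\tau(\hat y)+2\beta(\hat y-y_k)\big)\end{pmatrix}.
\]
It fixes $\hat z$ by~\eqref{eq:hat}. As $\alpha\le1$, it is a composition of two firmly nonexpansive maps. Hence it is nonexpansive and satisfies
\[
\|\cM_0z-\hat z\|^2\le\|z-\hat z\|^2-\tfrac12\|\cM_0z-z\|^2.
\]
The points $\tilde z_i=\cM_0^iz_k$ therefore stay within distance $\rho$ of $\hat z$. Their increments do not grow, so $\|\tilde z_j-\tilde z_{j-1}\|^2\le2\rho^2/j$.

Assumption~\ref{ass:smooth} gives $\|\cM\tilde z_i-\cM_0\tilde z_i\|\lesssim\iota\rho+\sqrt\varrho$. By~\eqref{eq:lip},
\[
\|z_{k+i}-\tilde z_i\|\le(1+\iota)\|z_{k+i-1}-\tilde z_{i-1}\|+C(\iota\rho+\sqrt\varrho)+2\|\omega_{k+i}\|.
\]
Thus $\E\|z_{k+i}-\tilde z_i\|^2\le C_J(\iota^2\E\rho^2+\varrho+\nu^2)$ for $i\le J$. The claim follows from the triangle inequality and $\beta\rho^2\le\frac32V_k$.
\end{proof}

\subsection{Proofs of the upper bounds}

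\begin{proof}[Proof of Proposition~\ref{prop}]
Let $M=\max_{0\le k\le K}\E V_k$, which is finite. Lemma~\ref{lem:env}(i) gives $V_0\lesssim I$. Lemma~\ref{lem:short} with $J=1$ then gives $\beta\E\|s_1\|^2\lesssim I$, and so $\E V_1\lesssim I$.

Let $\delta\in(0,1)$. Bound $s_l$ by Lemma~\ref{lem:short}, with $(k,j)=(l-J,J)$ if $l\ge J$ and $(k,j)=(0,l)$ otherwise. Choosing first $J$ large and then $c_0\le\delta$ small, both depending only on $\delta$, we get
\[
\beta T\le\delta^2M+C_\delta I.
\]
By Lemma~\ref{lem:env}(i),(iii) and the Cauchy--Schwarz inequality, for $1\le k\le K$,
\[
\beta\,\E|\Psi(z_k)-\psi^*|\lesssim\beta(M+\varrho)+\sqrt{\beta(T+\nu^2)M}\lesssim\delta M+C_\delta I.
\]
Lemma~\ref{lem:descent}, applied with any horizon $K'\le K$, now shows
\[
\E V_{K'}+\beta^2\sum_{k=1}^{K'}\E\|z_k-\hat z_k\|^2\le C\delta M+C_\delta I,
\]
where $C$ does not depend on $\delta$. Fix $\delta\le1/(2C)$. Maximizing over $K'$ gives $M\lesssim I$, and hence $\beta^2\sum_{k=1}^K\E\|z_k-\hat z_k\|^2\lesssim I$. Lemma~\ref{lem:env}(ii) concludes the proof.
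\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:det} and~\ref{thm:stoch}]
In the variables $x/\sqrt{\eta_x}$ and $y/\sqrt{\eta_y}$, Algorithm~\ref{alg} has unit step sizes. The gap $\Delta$ is unchanged, and $\|\nabla\psi_\lambda\|^2$ is multiplied by $\eta_x$. The constants of Proposition~\ref{prop} become
\begin{gather*}
\beta=\eta_xL_{xx}=\frac cQ,\qquad\gamma=\sqrt{\eta_x\eta_y}\,L_{xy}=\frac{c\sqrt{A\kappa}}Q,\qquad\alpha=\eta_yL_{yy}\le cA,\\
\nu^2=\eta_x\sigma_x^2+\eta_y\sigma_y^2\le\frac{cA\epsilon^2}{L_{xx}},
\end{gather*}
where we take $A\ge C_0$. In case (S) the new modulus of strong concavity is $\eta_y\mu=A\beta$. In case (C) we have $\varrho=\beta D_h^2/\eta_y=\epsilon^2/(AL_{xx})$.

In Theorem~\ref{thm:stoch} we also have $\log Q\le2\log(eQ_1)$, and therefore
\[
\gamma\log^2(1/\beta)\le c\sqrt A\,(2+\log(1/c))^2.
\]
So for fixed $A$ and small $c$ the proposition applies and gives
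\[
\frac1K\sum_{k=1}^K\E\|\nabla\psi_\lambda(x_k)\|^2\le C\Big(\frac{Q(L_{xx}\Delta+\epsilon^2)}{cK}+\frac{\epsilon^2}A+cA\epsilon^2\Big).
\]
Choose first $A$ large and then $c$ small, so that the last two terms contribute at most $\epsilon^2/2$. The stated bound on $K$ does the same for the first term.
\end{proof}

\section{Alternating vs simultaneous}\label{sec:lower}

In this section gradients are exact and $L_{yy}=0$. The number $\Delta$ is a prescribed upper bound on the initial gap. Theorem~\ref{thm:det} gives $\cO(\sqrt\kappa L_{xx}\Delta/\epsilon^2)$ iterations whenever $\kappa\ge1$ and $\epsilon^2\le L_{xx}\Delta$.

\subsection{Simultaneous steps lose the square root}

\begin{theorem}\label{thm:sim}
Fix $L_{xx},L_{xy},\Delta>0$, and fix $D_h>0$ in case (C) or $\mu>0$ in case (S). For all sufficiently small $\epsilon>0$ and all $\eta_x,\eta_y>0$, there are a problem with $L_{yy}=0$ and $d,n\le3$ and an initial point with gap at most $\Delta$ for which simultaneous GDA satisfies
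\[
\|\nabla\psi_\lambda(x_k)\|>\epsilon\qquad\text{for all}\quad k\le K^*:=\frac{\kappa L_{xx}\Delta}{512\,\epsilon^2}.
\]
In case (C), $K^*=L_{xx}L_{xy}^2D_h^2\Delta/(512\,\epsilon^4)$.
\end{theorem}
\begin{proof}
Write $\ell=L_{xx}$, $b=L_{xy}$ and $\eta^*=64\mu/b^2$, so that $K^*=\Delta/(8\eta^*\epsilon^2)$. We use the following observation. If $\psi$ is convex with $\psi(0)=0$ and $\psi\ge2\epsilon\|\cdot\|$, then its subgradients at nonzero points have norm at least $2\epsilon$. Hence $\|\nabla\psi_\lambda(x)\|\ge\min\{2\epsilon,2\ell\|x\|\}$, and no $x$ with $\|x\|\ge\epsilon/\ell$ is $\epsilon$-stationary.

In the first two examples $\Phi$ does not depend on $y$. There we take any admissible $h$ with minimum $0$, attained at $y_0$.

\emph{Small $\eta_x$.} If $\eta_x\le\eta^*$, take $\Phi=0$, $f=2\epsilon|\cdot|$ and $x_0=\Delta/(2\epsilon)$. Then $x_k=x_0-2\epsilon\eta_xk\ge x_0/2\ge\epsilon/\ell$ for $k\le K^*$.

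\emph{Large $\eta_x$.} If $\eta_x\ge2/\ell$, take $\Phi=\ell x^2/2$, $f=0$ and $x_0=2\epsilon/\ell$. Then $|x_k|\ge x_0$, so $|\psi_\lambda'(x_k)|=\frac23\ell|x_k|>\epsilon$ for all $k$.

From now on $\eta^*<\eta_x<2/\ell$. Identify $\R^2$ with $\mathbb C$. For $b'>0$ and $\theta=\eta_x\eta_yb'^2$, consider the linear recursion
\begin{equation}\label{eq:rot}
u^+=u-\eta_xb'v,\qquad v^+=\frac{v+\eta_yb'u}{1+\theta}.
\end{equation}
Its matrix has determinant $1$ and trace $1+1/(1+\theta)$. So it has an eigenvalue $\xi$ with $|\xi|=1$ and $|\xi-1|^2=\theta/(1+\theta)$. For every $v_0\in\mathbb C$ there is thus a rotating solution $(u_k,v_k)=\xi^k(u_0,v_0)$, and
\begin{equation}\label{eq:amp}
|u_0|^2=\big(\eta_x/\eta_y+\eta_x^2b'^2\big)|v_0|^2.
\end{equation}

\emph{Case (S).} Take $x=u$, $y=v$, $f=0$, $h=\frac\mu2|v|^2$ and $\Phi=b'\operatorname{Re}(\bar uv)$, with $b'^2=\mu/\eta_x\le b^2$. Simultaneous GDA is exactly~\eqref{eq:rot}. We have $\psi=|u|^2/(2\eta_x)$ and $\nabla\psi_\lambda(u)=u/(\eta_x+\lambda)$. The rotating solution with $|u_0|=2\epsilon(\eta_x+\lambda)$ is never $\epsilon$-stationary. By~\eqref{eq:amp} its initial gap is at most $5|u_0|^2/\eta_x$. This is $\cO(\epsilon^2)$, uniformly in the present range of $\eta_x$.

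\emph{Case (C), small $\eta_y$.} Let $r=D_h/2$ and suppose that $\eta_y\le r^2\ell/(2\epsilon^2K^*)$. Take $\Phi=2\epsilon xy/r$, and let $f$ and $h$ be the indicators of $(-\infty,\epsilon/\ell]$ and $[-r,r]$. Start at $(\epsilon/\ell,-r)$. While $y_k\le0$, the point $x_k$ does not move and $y_k$ grows by $2\epsilon^2\eta_y/(r\ell)$ per step. So $x_k=\epsilon/\ell$ for all $k\le K^*$, and the observation applies. The initial gap is $2\epsilon^2/\ell$.

\emph{Case (C), large $\eta_y$.} Now $1/\eta_y<b^2\Delta/(64\epsilon^2)$. For $\rho\in[4\epsilon/b,r]$ put $a=4\epsilon/\rho\le b$. Let $x=(u,s)$ and $y=(v,t)$ range over $\mathbb C\times\R$. Take $f=0$, let $h$ be the indicator of the ball of radius $\rho$, and set
\[
\Phi=b\operatorname{Re}(\bar uv)+as\,(t-\rho/2).
\]
Then $\psi=\rho\sqrt{b^2|u|^2+a^2s^2}-a\rho s/2$ is convex, and $2\epsilon\|x\|\le\psi(x)\le\frac32b\rho\|x\|$.

Start from $t_0=\rho/2$, $s_0=\eta_xb^2t_0/a$ and the rotating solution of~\eqref{eq:rot} with $b'=b$ and $|v_0|^2=\frac34\rho^2$. The descent step maps $(u_0,s_0)$ to $(\xi u_0,s_0)$. The ascent step produces $(1+\theta)(\xi v_0,t_0)$, whose projection onto the ball is $(\xi v_0,t_0)$. By induction, $\|x_k\|$ equals a constant $X(\rho)$ for all $k$.

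The function $X$ is continuous, and $X(r)\ge\eta^*b^2r^2/(8\epsilon)=2\epsilon/\ell$. If $X(\rho)=\epsilon/\ell$ for some $\rho$, we use this $\rho$, and the initial gap is at most $\frac32br\epsilon/\ell$. Otherwise $X>\epsilon/\ell$ on the whole interval, and we use $\rho=4\epsilon/b$. Then $a=b$, and~\eqref{eq:amp} gives
\[
X(\rho)^2\le\rho^2\big(\eta_x/\eta_y+\eta_x^2b^2\big)\le\frac{\Delta}{2\ell}+\frac{64\epsilon^2}{\ell^2},
\]
while the initial gap is at most $6\epsilon X(\rho)$. In both situations the gap is at most $\Delta$ for small $\epsilon$, and no iterate is $\epsilon$-stationary.
\end{proof}

\subsection{Alternating steps are optimal}

Following~\cite{CDHS}, we call a method \emph{zero-respecting} if every point that it queries or outputs is supported on coordinates in which some earlier gradient of $\Phi$ was nonzero. In the instances below, $f=0$ and $\prox_{\eta h}$ is a radial scaling. So the definition covers GDA started at the origin, as well as its variants with momentum, extragradient steps or inner loops.

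To conclude optimality we need the lower bound within the class $L_{yy}=0$. We obtain it by a standard device: a chain in the style of~\cite{CDHS} is slowed down by consensus constraints along a path, as in~\cite{SH}.

\begin{theorem}\label{thm:lower}
In each of the cases (C) and (S), suppose that $\kappa$ and $L_{xx}\Delta/\epsilon^2$ exceed a universal constant. Then there is a problem with $L_{yy}=0$, and with gap at most $\Delta$ at the origin, on which every zero-respecting method needs $\Omega(\sqrt\kappa L_{xx}\Delta/\epsilon^2)$ gradients to output an $\epsilon$-stationary point.
\end{theorem}
\begin{proof}
Let $x$ consist of $m\ge2$ blocks of $3N$ coordinates. Let $t_i$ and $s_i$ be the sums of the first and of the last $N$ coordinates of block $i$, divided by $\sqrt N$, and put $s_0=1$. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define
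\[
\phi(x)=\sum_{i=1}^m\Big[-\chi(s_{i-1})\Big(\frac\pi2+\arctan t_i\Big)+\frac12\min\{t_i,0\}^2\Big].
\]
This function is $\ell_0$-smooth for a universal $\ell_0\ge1$ and nonincreasing in every $s_i$ and $t_i$. It satisfies $\phi(0)-\inf\phi\le\pi m$.

Let the matrix $\mathsf A$ form the differences of consecutive coordinates within each block. It has full row rank, and its singular values lie in $[1/(3N),2]$. Take $\Phi=\phi(x)+\ip{\mathsf Ax}{y}$ and $f=0$. Let $h$ be the indicator of the ball of radius $N$ in case (C), and $h=\|y\|^2/(2N^2)$ in case (S). Then $L_{xx}=\ell_0$ and $L_{xy}=2$, and the gap at the origin is at most $\pi m$.

Suppose that $x$ is $\epsilon_0$-stationary with $\epsilon_0=1/100$. The point $(\bar x,\bar y)$ of Section~\ref{sec:prelim} satisfies $\|x-\bar x\|\le\epsilon_0$ and $\|\nabla\phi(\bar x)+\mathsf A^\top\bar y\|\le\epsilon_0$. Projecting onto $\ker\mathsf A$ gives $\sum_i(\partial_{s_i}\phi+\partial_{t_i}\phi)^2\le3\epsilon_0^2$ at $\bar x$. All these derivatives have the same sign, so $\|\nabla\phi(\bar x)\|\le\sqrt3\,\epsilon_0$. Consequently $\|\bar y\|\le9N\epsilon_0$.

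Since $\bar y$ is a best response, $\mathsf A\bar x=0$ in case (C) and $\mathsf A\bar x=\bar y/N^2$ in case (S). In both cases $\dist(\bar x,\ker\mathsf A)\le27\epsilon_0$, so $|s_i-t_i|\le1$ at $\bar x$. If $s_{i-1}\ge1$ and $t_i\le2$, then $|\partial_{t_i}\phi|\ge1/5$, which is impossible. By induction $t_i>2$ and $s_i\ge1$ at $\bar x$ for all $i$. Hence the last block of $x$ is nonzero.

Suppose that the last $N$ coordinates of block $i$ and all later blocks vanish at a query point. Then $\nabla\phi$ vanishes on the last $2N$ coordinates of block $i$ and on all later blocks. The bilinear term extends the support within a block by at most one position per query. Reaching the last block therefore takes at least $N(m-1)$ queries.

Finally, rescaling $x$, $y$ and the function values produces any prescribed $L_{xx}$, $L_{xy}$ and $\epsilon$. It leaves the quantities $\kappa\asymp N^2$ and $L_{xx}\cdot\pi m/\epsilon^2\asymp m$ unchanged. Take $N$ and $m$ maximal such that these do not exceed the prescribed values of $\kappa$ and $L_{xx}\Delta/\epsilon^2$. A smaller $\kappa$ means a smaller diameter or a larger modulus of strong concavity, so the instance is admissible.
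\end{proof}

\section{Conclusion}

For nonconvex problems whose coupling is affine in the maximizing variable, the order of the two updates decides between the optimal complexity $\sqrt\kappa\,\epsilon^{-2}$ and the slower $\kappa\epsilon^{-2}$. Without strong concavity these become $\epsilon^{-3}$ and $\epsilon^{-4}$. This gives a theoretical explanation for the benefit of alternation, which was left open in~\cite{BB}.

The result has limits. Curvature of $\Phi$ in $y$ enters our bound through the unaccelerated term $L_{yy}/\mu$, and we prove no separation once $L_{yy}\gtrsim\mu\kappa$. We require smoothness of $\Phi$ in $x$, whereas the concave case of~\cite{BB} only needs weak convexity and Lipschitz continuity. The step sizes depend on the problem constants, and the universal constants have not been optimized.

\end{document}
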